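# Infinitely differentiable divergences on balanced statistical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a new global chart for Newton's space $\tilde M_\lambda$ of finite measures whose densities and log-densities belong to $L^\lambda$. The chart is a homeomorphism onto a Lorentz space, so it changes neither the set of measures nor its topology. For every $\lambda>2$, it raises the order of differentiability of the $\alpha$-divergences, and of the submanifold of probability measures, from $\lceil\lambda\rceil-1$ to infinity. It suffices that densities lie in $L^r$ and their logarithms in $L^s$, with $1/r+1/s<1$. When $1/r+1/s=1$, a case that includes $\lambda=2$, we attain every finite order. For a non-atomic reference measure, infinite order is then impossible in any Banach manifold structure that has the same topology and makes bounded exponential families differentiable. Under the same conditions, the least exponent of a Lebesgue model space giving $k\ge2$ derivatives on $\tilde M_\lambda$ is $k\lambda/(\lambda-1)$.

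## 1 Introduction

This paper shows that large manifolds of measures can support infinitely differentiable statistical divergences. The question arises in Bayesian estimation, where a posterior distribution is approximated by a member of a tractable family and the error is measured by a divergence. A manifold for this purpose should contain the exact posteriors, have a topology in which approximations can converge to them, and allow the error to be differentiated.

Newton [14, 15] met these requirements with the space $\tilde M_\lambda$, $\lambda\ge2$, of measures whose densities satisfy $p,\log p\in L^\lambda(\mu)$. He covered it with the balanced chart $p-1+\log p$. In that chart the $\alpha$-divergences have continuous partial derivatives of orders $(i,j)$, where $i,j\le\lfloor\lambda\rfloor-1$ and $i+j\le\lceil\lambda\rceil-1$. The probability measures form a $C^{\lceil\lambda\rceil-1}$-embedded submanifold. (See Corollary 5.1 and Proposition 4.1 in [15].) Each further derivative is obtained by discarding measures and strengthening the topology.

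We show that neither step is necessary. On the same set $\tilde M_\lambda$, with the same topology, we prove the following.

- If $\lambda>2$, there is a global Banach chart in which every $\alpha$-divergence, $\alpha\in[-1,1]$, is of class $C^\infty$. The probability measures, and the finite-dimensional exponential families among them, are $C^\infty$-embedded submanifolds.
- For every $\lambda\ge2$ and every finite $k$, the divergences are of class $C^k$ in a global chart onto $L^N(\mu)$, provided that $N\ge k\lambda/(\lambda-1)$.
- Both statements are sharp (the second for $k\ge2$) if $\mu$ is non-atomic and the curves $\tau\mapsto e^{\tau u}\mu$, $u\in L^\infty(\mu)$, are required to be differentiable at $0$.

The results are proved for a wider class of spaces, in which the density may have only a moment of order $1+\varepsilon$.

Section 2 fixes notation and describes earlier work. The charts are constructed in Section 3 and centred in Section 4. Section 5 contains the main results, Theorems 5.1 and 5.2. Exponential families and Bayesian updates are treated in Section 6.

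## 2 Information geometry

Let $(\mathbb X,\mathcal X,\mu)$ be a probability space. We write $\mathbf E$ for integration with respect to $\mu$, $\|\cdot\|_\nu$ for the norm of $L^\nu=L^\nu(\mu)$, and $\nu'$ for the exponent conjugate to $\nu$. Finite measures $P,Q$ equivalent to $\mu$ have densities $p,q$. The constant $C$ may change from line to line.

The $\alpha$-divergences [1] are defined by

$$\mathcal D_{-1}(P|Q)=\mathcal D_1(Q|P)=\mathbf E\,(q-p+p\log p-p\log q)\tag{1}$$

and, for $|\alpha|<1$ and $\beta=(1+\alpha)/2$, by

$$\mathcal D_\alpha(P|Q)=\frac{\mathbf Ep}{\beta}+\frac{\mathbf Eq}{1-\beta}-\frac{\mathbf E\,p^{1-\beta}q^\beta}{\beta(1-\beta)}.\tag{2}$$

Formula (1) is the Kullback–Leibler divergence. Regarding tangent vectors at $P$ as directional derivatives, we set

$$\mathcal T_j(U_1,\dots,U_j)=\mathbf E\,p\,(U_1\log p)\cdots(U_j\log p),\qquad j\ge2.\tag{3}$$

Here $\mathcal T_2$ is the Fisher metric and $\mathcal T_3$ is the Amari–Chentsov tensor.

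Infinite differentiability is known on manifolds with much stronger topologies. One is the exponential Orlicz manifold of Pistone and Sempi [20, 4], where a measure whose log-density has no exponential moment lies outside the connected component of $\mu$. Others consist of measures with bounded log-densities [16]; see also [9].

Charts based on deformed logarithms are studied in [21, 11]. Newton's Sobolev manifolds [17] are subsets of $\tilde M_\lambda$ with stronger topologies, on which a log-Sobolev inequality gains one derivative at integer exponents. His two-parameter family [18] varies the growth rates of the deformed exponential, again on Sobolev spaces.

All of these charts apply a prescribed function to the density, up to centring. Our main chart applies a function that depends on the *distribution* of the density.

Several ingredients have precedents. The use of nonlinear homeomorphisms between function spaces goes back to Mazur [10], and was greatly extended in [12]. Our auxiliary Lebesgue charts are smoothed Mazur maps, and are deformed logarithms in the spirit of [13, 18]. Theorem 5.2 draws on the link between roots of densities and moments of scores [2], and on the principle that smooth bump functions constrain the geometry of a Banach space [5, Chapter V].

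## 3 The manifolds of finite measures

Fix $r,s\in(1,\infty)$ with $1/r+1/s\le1$. Let $\tilde M=\tilde M_{r,s}$ consist of the finite measures $P$ such that:

- (M1) $P$ is equivalent to $\mu$;
- (M2) $p\in L^r$;
- (M3) $\log p\in L^s$.

We give $\tilde M$ the metric $\|p-q\|_r+\|\log p-\log q\|_s$. Since $p-q$ and $\log p-\log q$ have the same sign, $\tilde M_{\lambda,\lambda}$ is Newton's $\tilde M_\lambda$ with its original topology.

We first merge (M2) and (M3) into one condition. Let

$$\ell(t)=t/r+1-e^{-t/s},\qquad w_P=\ell^{-1}(\log p).$$

The function $\ell$ is an increasing diffeomorphism of $\mathbb R$. Considering the two signs of $w_P$ separately, we find that

$$C^{-1}e^{|w_P|}\le1+p^r+|\log p|^s\le Ce^{|w_P|}.\tag{4}$$

Thus $P\mapsto w_P$ is a bijection onto $\{w:\mathbf Ee^{|w|}<\infty\}$. By Vitali's theorem:

**(V)** $P_i\to P$ if and only if $w_{P_i}\to w_P$ in probability and the variables $\exp|w_{P_i}|$ are uniformly integrable.

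To define the model space, let $\chi(m)=\exp(-\sqrt{1-\log m})$ for $m\in(0,1]$, and $\chi(0)=0$. This function is increasing and concave. Let $\tilde G$ be the Lorentz space of random variables $a$ for which

$$\|a\|:=\int_0^\infty\chi\big(\mu(|a|>t)\big)\,dt<\infty.$$

It is a Banach function space with the Fatou property [3, Chapter 2], so Minkowski's integral inequality holds in it. We need three elementary properties.

First, uniformly bounded sequences that converge in probability converge in $\tilde G$, and $\|(|a|-J)^+\|\to0$ as $J\to\infty$ for each $a\in\tilde G$. Both follow from dominated convergence.

Second, $m^{1/\nu}\le C_\nu\chi(m)$ for every $\nu\in[1,\infty)$, and so

$$\|a\|_\nu\le\int_0^\infty\mu(|a|>t)^{1/\nu}dt\le C_\nu\|a\|.\tag{5}$$

Third, for $t\ge0$,

$$m\le Ke^{-t}\quad\Longrightarrow\quad\chi(m)\le C_Ke^{-\sqrt t}.\tag{6}$$

Now fix a non-decreasing $\sigma\in C^\infty(\mathbb R)$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\frac12,\infty)$. For a random variable $w$ and $n\ge1$, put

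$$\gamma_n=e^{n+\sqrt n},\qquad m_n(w)=\mathbf E\,\sigma(|w|-n-\tfrac12),\qquad c_n(w)=\gamma_nm_n(w).$$

For a non-negative sequence $c=(c_n)$, put

$$\zeta_c(t)=t+\operatorname{sgn}(t)\sum_{n\ge1}c_n\,\sigma(|t|-n).$$

The sum is locally finite, and $\zeta_c$ is an odd diffeomorphism of $\mathbb R$ with $\zeta_c'\ge1$. Our chart is

$$\tilde\phi(P)=\zeta_{c(w_P)}(w_P).\tag{7}$$

The function $\zeta_c$ stretches the interval $[n,n+\frac12]$ by $c_n$. The integrand defining $c_n$ varies only on the next interval, $[n+\frac12,n+1]$, which $\zeta_c$ merely translates. This interleaving lets us invert (7) one level at a time.

**Lemma 3.1.** *The map $w\mapsto a=\zeta_{c(w)}(w)$ is a bijection of the space of all real random variables. Convergence $w_i\to w$ in probability is equivalent to convergence $a_i\to a$ in probability, and implies that $c_n(w_i)\to c_n(w)$ for each $n$.*

*Proof.* Given $a$ and a non-negative sequence $c$, let $w=\zeta_c^{-1}(a)$, $d_0=0$ and $d_n=c_1+\dots+c_n$. We have $\zeta_c(t)=t+d_n$ on $[n+\frac12,n+1]$. By monotonicity,

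$$\sigma(|w|-n-\tfrac12)=\sigma(|a|-d_n-n-\tfrac12)$$

everywhere. Hence $c=c(w)$ if and only if

$$d_n-d_{n-1}=\gamma_n\,\mathbf E\,\sigma(|a|-d_n-n-\tfrac12)\qquad(n\ge1).\tag{8}$$

The left side minus the right side is continuous and strictly increasing in $d_n$. It is non-positive at $d_{n-1}$ and non-negative at $d_{n-1}+\gamma_n$. So (8) has exactly one solution, and the map is bijective.

If $w_i\to w$ in probability, then each $c_n(w_i)$ converges to $c_n(w)$ by bounded convergence. The corresponding functions $\zeta_i$ converge to $\zeta$ locally uniformly, and so $a_i\to a$ in probability.

Conversely, suppose that $a_i\to a$ in probability. For each $n$ the numbers $d_n(a_i)$ are bounded, and every coordinatewise limit point solves (8) for $a$. By uniqueness, $\zeta_i\to\zeta$ again. Finally,

$$|w_i-w|\le|\zeta_i(w_i)-\zeta_i(w)|\le|a_i-a|+|\zeta(w)-\zeta_i(w)|\to0$$

in probability. ∎

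**Proposition 3.1.** *The map $\tilde\phi$ is a homeomorphism of $\tilde M$ onto $\tilde G$. A subset of $\tilde M$ has bounded image if and only if $\mathbf Ee^{|w_P|}$ is bounded on it.*

*Proof.* Let $w$ be any random variable, $\zeta=\zeta_{c(w)}$ and $a=\zeta(w)$. For an integer $J\ge1$, put $T_J=\sum_{n\ge J}e^nm_n$. Since $\mu(|w|\ge n+1)\le m_n\le\mu(|w|>n)$,

$$e^{-2}\,\mathbf E\big[e^{|w|};|w|\ge J+1\big]\le T_J\le2\,\mathbf E\big[e^{|w|};|w|>J\big].\tag{9}$$

A change of variable gives, with infinite values allowed,

$$\|(|a|-\zeta(J))^+\|=\int_J^\infty\chi\big(\mu(|w|>t)\big)\Big(1+\sum_{n\ge J}c_n\sigma'(t-n)\Big)dt.\tag{10}$$

Here $\sigma'(\cdot-n)$ is a probability density on $[n,n+\frac12]$, and on that interval $m_n\le\mu(|w|>t)\le\mu(|w|>n)$. In particular, (10) is at least $\sum_{n\ge J}c_n\chi(m_n)$.

If $m_n\ge n^{-2}e^{-n}$, then $1-\log m_n\le(1+\sqrt n)^2$, and so $c_n\chi(m_n)\ge e^{n-1}m_n$. Otherwise $e^nm_n<n^{-2}$. As $\zeta(J)\ge J$, we obtain

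$$T_J\le\sum_{n\ge J}n^{-2}+e\,\|(|a|-J)^+\|.\tag{11}$$

In the other direction, if $\mathbf Ee^{|w|}\le K$, then Markov's inequality, (6) and (10) give

$$\|(|a|-\zeta(J))^+\|\le C_K\Big(\int_J^\infty e^{-\sqrt t}dt+T_J\Big).\tag{12}$$

Take $J=1$, noting that $\zeta(1)=1$. Then (9), (11) and (12) show that a bound on either of $\|a\|$ and $\mathbf Ee^{|w|}$ gives a bound on the other. With Lemma 3.1, this proves bijectivity and the second assertion.

Suppose that $a_i\to a$ in $\tilde G$. Then $w_i\to w$ in probability, and $\sup_i\|(|a_i|-J)^+\|\to0$ as $J\to\infty$. By (9) and (11), the $e^{|w_i|}$ are uniformly integrable. Thus $P_i\to P$ by (V).

Suppose that $P_i\to P$. For fixed $J$, the truncations of $a_i$ at $\pm\zeta_i(J)$ are uniformly bounded, and converge in probability to the truncation of $a$ at $\pm\zeta(J)$. They therefore converge in $\tilde G$. By (V), (9) and (12), the norms of the remainders tend to zero as $J\to\infty$, uniformly in $i$. Thus $a_i\to a$. ∎

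We turn to differentiability. Call a family of random variables $F(y)$, indexed by an open subset of a Banach space, *pointwise smooth* if its restriction to each finite-dimensional affine subspace has a version that is $C^\infty$ in $y$ at every point of $\mathbb X$.

**Lemma 3.2.** *Let $Z$ be $\tilde G$ or $L^\nu$, and let $F$ be a pointwise smooth map into $Z$. Suppose that, for each $j\ge1$, the pointwise derivatives $\partial_\tau^jF(y+\tau u)|_{\tau=0}$ are bounded in $Z$, uniformly for $u$ in the unit ball and locally uniformly in $y$. Then $F$ is of class $C^\infty$, and its Fréchet derivatives are the pointwise ones.*

*Proof.* The pointwise derivative $F_j(y)$ of order $j$ is symmetric and multilinear. By polarisation, it is a bounded operator into $Z$, with locally bounded norm. For $j\ge0$, Taylor's formula gives the pointwise identity

$$F_j(y+h)-F_j(y)-F_{j+1}(y)(h,\cdot)=\int_0^1(1-\tau)F_{j+2}(y+\tau h)(h,h,\cdot)\,d\tau.$$

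By Minkowski's inequality, the right side has operator norm $O(\|h\|^2)$. ∎

The next lemma is the central estimate.

**Lemma 3.3.** *The inverse map $\tilde G\ni a\mapsto w$ of Lemma 3.1 is pointwise smooth. Let $B\subset\tilde G$ be bounded, $j\ge1$ and $\varepsilon>0$. There is a constant $C$ such that, for all $a\in B$ and $\|u\|\le1$, the $j$th derivative of $w$ at $a$ in the direction $u$ satisfies*

$$|w^{(j)}|\le Ce^{\varepsilon|w|}(1+|u|)^j.\tag{13}$$

*Proof.* The function $(t,d)\mapsto\sigma(|t|-d-n-\frac12)$ is smooth, with bounded derivatives, on $\mathbb R\times(-1,\infty)$. Elements of $\tilde G$ have all moments by (5). On any finite-dimensional affine subspace we may therefore differentiate (8) under the expectation. The implicit function theorem shows successively that $d_1,d_2,\dots$ are smooth there. Since $\zeta_c'\ge1$, the variable $w=\zeta_c^{-1}(a)$ is pointwise smooth.

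By Proposition 3.1, $\mathbf Ee^{|w|}\le K$ on $B$. Call a sequence *subexponential* if it is $O(e^{\varepsilon n})$ for every $\varepsilon>0$, uniformly for $a\in B$ and $\|u\|\le1$. This property is preserved by sums, products and partial summation. The sequence $c_n\le Ke^{\sqrt n}$ is subexponential. We show by induction on $j\ge1$ that $(d_n^{(j)})_n$ is too.

Let $z_n=|a|-d_n-n-\frac12$. All derivatives of $\sigma$ vanish at $z_n$ outside the event $A_n=\{n+\frac12\le|w|\le n+1\}$. On $A_n$,

$$z_n^{(1)}=\operatorname{sgn}(a)u-d_n^{(1)},\qquad z_n^{(i)}=-d_n^{(i)}\quad(i\ge2).$$

Differentiating (8) $j$ times and collecting the terms in $d_n^{(j)}$ gives

$$\big(1+\gamma_n\mathbf E\sigma'(z_n)\big)\,d_n^{(j)}=d_{n-1}^{(j)}+R_{n,j},\tag{14}$$

where $R_{n,1}=\gamma_n\mathbf E[\sigma'(z_n)\operatorname{sgn}(a)u]$ and, in general,

$$|R_{n,j}|\le C\gamma_n\,\mathbf E\Big[\Big(1+|u|+\sum_{1\le i<j}|d_n^{(i)}|\Big)^j;A_n\Big].$$

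Since $\mu(A_n)\le Ke^{-n}$, Hölder's inequality and (5) give, for $0<\varepsilon<1$,

$$\gamma_n\mathbf E\big[(1+|u|)^j;A_n\big]\le\gamma_n(Ke^{-n})^{1-\varepsilon}\big\|(1+|u|)^j\big\|_{1/\varepsilon}\le Ce^{\sqrt n+\varepsilon n}.$$

With the induction hypothesis, this shows that $(R_{n,j})_n$ is subexponential. The coefficient on the left of (14) is at least $1$, so $|d_n^{(j)}|\le\sum_{i\le n}|R_{i,j}|$. This completes the induction.

Now write $\zeta(\tau,t)$ for the function $\zeta_c(t)$ belonging to $a+\tau u$. For $i+l\ge1$ and every $\varepsilon>0$,

$$|\partial_\tau^i\partial_t^l\zeta(0,t)|\le1+C\sum_{n\le|t|}|c_n^{(i)}|\le Ce^{\varepsilon|t|}.$$

Differentiate the identity $\zeta(\tau,w(\tau))=a+\tau u$ a total of $j$ times. This expresses $\partial_t\zeta\cdot w^{(j)}$ as a linear combination of $u$ (if $j=1$) and terms

$$\partial_\tau^i\partial_t^l\zeta\cdot w^{(j_1)}\cdots w^{(j_l)},\qquad i+j_1+\dots+j_l=j,\quad1\le j_1,\dots,j_l<j.$$

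As $\partial_t\zeta\ge1$ and $\varepsilon$ is arbitrary, (13) follows by induction on $j$. ∎

For $\kappa\ge0$, let $\mathcal E_\kappa$ be the set of $g\in C^\infty(\mathbb R)$ such that $|g^{(j)}(t)|\le C_je^{\kappa|t|}$ for all $j\ge0$. We have

$$\ell\in\mathcal E_{1/s},\qquad e^{\beta\ell}\in\mathcal E_{\beta/r}\quad(\beta>0).\tag{15}$$

For the second inclusion, note that the derivatives of $\ell$ are bounded on $[0,\infty)$, while $e^{\beta\ell}$ decays faster than every exponential at $-\infty$.

**Proposition 3.2.** *Let $g\in\mathcal E_\kappa$ and $1\le\nu<\infty$, with $\kappa\nu<1$. In the chart $\tilde\phi$, the map $P\mapsto g(w_P)\in L^\nu$ is of class $C^\infty$, and each derivative is bounded on bounded sets. In particular, this holds for $p^\beta\in L^\nu$ if $0<\beta\nu<r$, and for $\log p\in L^\nu$ if $\nu<s$.*

*Proof.* Choose $\varepsilon>0$ with $\theta:=(\kappa+\varepsilon)\nu<1$. By (13) and the chain rule, the $j$th directional derivative of $g(w)$ is bounded by $Ce^{(\kappa+\varepsilon)|w|}(1+|u|)^j$. By Hölder's inequality, its $\nu$th absolute moment is at most

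$$C\big(\mathbf Ee^{|w|}\big)^\theta\,\big\|(1+|u|)^{j\nu}\big\|_{1/(1-\theta)}.$$

This is bounded for $a$ in a bounded set and $\|u\|\le1$. Apply Lemma 3.2 and (15). ∎

On $\tilde M_\lambda$ with $\lambda>2$, Amari's embeddings $p^{(1-\alpha)/2}$ and $\log p$ into $L^2$ are therefore of class $C^\infty$. Corollary 3.1 of [15] gives the order $\lceil\lambda/2\rceil-1$ in the balanced chart.

For the case $1/r+1/s=1$ we also use a second, simpler family of charts:

$$\tilde\phi_N(P)=\sinh(w_P/N),\qquad1<N<\infty.$$

Since $(1+|\sinh(t/N)|)^N$ is comparable to $e^{|t|}$, (V) shows that $\tilde\phi_N$ is a homeomorphism of $\tilde M$ onto $L^N$.

**Lemma 3.4.** *Let $k\ge1$ be an integer, and suppose that*

$$N\ge k\max(r',s').\tag{16}$$

*Let $g_1\in\mathcal E_{\kappa_1}$ and $g_2\in\mathcal E_{\kappa_2}$, where $\kappa_1,\kappa_2\le\max(1/r,1/s)$ and $\kappa_1+\kappa_2\le1$. Then $(P,Q)\mapsto\mathbf E\,g_1(w_P)g_2(w_Q)$ is of class $C^k$ in the chart $\tilde\phi_N$.*

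*Proof.* For $y\in\mathbb R^2$, let $f(y)=g_1(N\operatorname{arsinh}y_1)\,g_2(N\operatorname{arsinh}y_2)$. For $i\ge1$, the $i$th derivative of $\operatorname{arsinh}t$ is $O((1+|t|)^{-i})$. So the $i$th derivative of the first factor is $O((1+|y_1|)^{\kappa_1N-i})$, and similarly for the second.

By (16), $\kappa_1N+k\le N$, $\kappa_2N+k\le N$ and $k<N$. Hence $\max(\kappa_1N,i)+\max(\kappa_2N,j)\le N$ whenever $i+j\le k$. It follows that

$$|D^lf(y)|\le C(1+|y|)^{N-l}\qquad(0\le l\le k).$$

By Vitali's theorem, $b\mapsto D^lf(b)$ is continuous from $L^N\times L^N$ into $L^{N/(N-l)}$. By Hölder's inequality, the $l$-linear form $\mathbf E\,D^lf(b)(\cdot,\dots,\cdot)$ on $L^N\times L^N$ is then norm-continuous in $b$. The identities

$$D^lf(b+h)-D^lf(b)=\int_0^1D^{l+1}f(b+\tau h)(h,\cdot)\,d\tau\qquad(l<k)$$

show that these forms are the successive derivatives of $\mathbf Ef(b)$. ∎

## 4 The manifolds of probability measures

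Let $M=\{P\in\tilde M:\mathbf Ep=1\}$. We centre the charts by the method of Proposition 4.1 in [15]. The new point is that the inverse of (7) is increasing along constant shifts.

**Proposition 4.1.** *Let $(\psi,Y,k)$ be either $(\tilde\phi,\tilde G,\infty)$, or $(\tilde\phi_N,L^N,k)$ subject to (16). Let $Y_0=\{a\in Y:\mathbf Ea=0\}$. Then $P\mapsto\psi(P)-\mathbf E\psi(P)$ is a homeomorphism of $M$ onto $Y_0$. With this chart, $M$ is a $C^k$-embedded submanifold of $(\tilde M,\psi)$ of codimension one.*

*Proof.* For $a\in Y_0$ and $z\in\mathbb R$, let $P=\psi^{-1}(a+z)$, $w=w_P$ and $\Psi(a,z)=\mathbf Ep$. The function $\Psi$ is of class $C^k$, by Proposition 3.2 or Lemma 3.4. We claim that, pointwise, $\partial_zw>0$ and $w\to\pm\infty$ as $z\to\pm\infty$. For $\tilde\phi_N$ this is immediate.

For $\tilde\phi$, take $u=1$ and $j=1$ in (14). With $b_n=\gamma_n\mathbf E\sigma'(z_n)$, we get $(1+b_n)|d_n^{(1)}|\le|d_{n-1}^{(1)}|+b_n$. Hence $|d_n^{(1)}|<1$ for all $n$. Where $|w|<1$ we have $\partial_zw=1$. Where $n\le|w|<n+1$ with $n\ge1$, put $\theta=\sigma(|w|-n)$; then

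$$\zeta_c'(w)\,\partial_zw=1-\operatorname{sgn}(w)\big((1-\theta)d_{n-1}^{(1)}+\theta d_n^{(1)}\big)>0.$$

Moreover $c_n\le\gamma_n$, so $|a+z|\le\zeta_\gamma(|w|)$. Since $w$ has the sign of $a+z$, the claim follows.

Consequently $\partial_z\Psi=\mathbf E\,p\,\ell'(w)\partial_zw>0$, and monotone convergence shows that $\Psi(a,\cdot)$ has range $(0,\infty)$. The equation $\Psi(a,Z(a))=1$ thus has a unique solution, and $Z$ is of class $C^k$ by the implicit function theorem. The set $\psi(M)$ is the graph of $Z$ in $Y=Y_0\oplus\mathbb R$, which proves both assertions. ∎

## 5 The $\alpha$-divergences

We can now prove the main result.

**Theorem 5.1.** *Let $\alpha\in[-1,1]$.*

(i) *If $1/r+1/s<1$, or if $|\alpha|<1$, then $\mathcal D_\alpha$ is of class $C^\infty$ on $\tilde M\times\tilde M$ in the chart $\tilde\phi$. Each derivative is bounded on bounded sets.*

(ii) *If $1/r+1/s\le1$ and $N\ge k\max(r',s')$, then $\mathcal D_\alpha$ is of class $C^k$ on $\tilde M\times\tilde M$ in the chart $\tilde\phi_N$.*

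*The same orders of differentiability hold on $M\times M$.*

*Proof.* By (1) and (2), $\mathcal D_\alpha$ is a linear combination of total masses, the functions $\mathbf E\,p^{1-\beta}q^\beta$, $\mathbf E\,p\log q$ and $\mathbf E\,q\log p$, and their restrictions to the diagonal.

(i) By Proposition 3.2, $p$, $p^{1-\beta}$ and $q^\beta$ are smooth maps into $L^1$, $L^{1/(1-\beta)}$ and $L^{1/\beta}$, respectively. This settles the case $|\alpha|<1$. If $1/r+1/s<1$, choose $\nu\in(s',r)$. Then $p$ is smooth into $L^\nu$ and $\log q$ is smooth into $L^{\nu'}$, which settles the case $\alpha=\pm1$. The bounds follow from the product rule.

(ii) By (15), Lemma 3.4 applies to each term.

The last assertion follows from Proposition 4.1. ∎

**Corollary 5.1.** *Whenever $1/r+1/s\le1$, all the tensors (3) are of class $C^\infty$ in the chart $\tilde\phi$, and the Fisher metric is positive definite.*

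*Proof.* We have $\mathcal T_j(U_1,\dots,U_j)=j^j\,\mathbf E\prod_iU_i(p^{1/j})$, and $p^{1/j}$ is smooth into $L^j$.

Suppose that $\mathcal T_2(U,U)=0$, and let $u=U\tilde\phi$. Then $w^{(1)}=0$ almost surely. Each $c_n$ has the form $\mathbf Eg(w)$ with $g\in\mathcal E_0$, so $c_n^{(1)}=\mathbf Eg'(w)w^{(1)}=0$. Differentiating (7) now gives $u=0$. ∎

### 5.1 The limits of differentiability

We now allow an arbitrary atlas. Suppose that $\tilde M$ is a Banach manifold of class $C^k$, $2\le k\le\infty$, with the topology of Section 3 and with model space $Y$ at $\mu$. We assume:

- (A1) every $\mathcal D_\alpha$, $\alpha\in[-1,1]$, is of class $C^k$ in each argument separately;
- (A2) for every $u\in L^\infty$, the curve $\tau\mapsto e^{\tau u}\mu$ is differentiable at $0$.

Condition (A2) holds for Newton's chart and for $\tilde\phi_N$. It also holds for $\tilde\phi$, because $\tilde\phi(P)=w_P$ when $\|w_P\|_\infty\le1$.

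A Banach space has *type* $\pi\in(1,2]$ if the average of $\|\sum_i\pm y_i\|$ over all signs is at most $C(\sum_i\|y_i\|^\pi)^{1/\pi}$ for every finite family $(y_i)$. It is *B-convex* if, for some $n$ and $\varepsilon>0$, any $n$ vectors in its unit ball have a signed sum of norm at most $(1-\varepsilon)n$. We use three classical facts, all found in Chapters 11 and 13 of [6]:

- $L^\nu$ has type $\min(\nu,2)$ for $1<\nu<\infty$.
- The dual of a B-convex space is B-convex [8].
- Every B-convex space has some type $\pi>1$ [19].

**Theorem 5.2.** *Let $\mu$ be non-atomic, and assume (A1) and (A2).*

(i) *If $Y$ is isomorphic to a Lebesgue space of exponent $N\in(1,\infty)$, then $N\ge kr'$. In particular, $Y$ is not a Hilbert space.*

(ii) *If $1/r+1/s=1$, then $k<\infty$, whatever the Banach space $Y$.*

*Proof.* Take a chart sending $\mu$ to $0$, and let $q_y$ be the density with coordinate $y\in Y$.

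*Step 1: if $k$ is finite and $Y^*$ has type $\pi$, then $\pi'\ge kr'$.*

Fix $\theta\in(0,1/k)$, and put $\rho=r/(1-k\theta)$ and $t=k\rho'$. Let $0<\beta\le k\theta$. Then $\beta\rho'\le r$, so $q_y^\beta\in L^{\rho'}$. For $0\le h\in L^\rho$, the density $p=(1+h)^{1/(1-\beta)}$ defines an element of $\tilde M$. With $\alpha=2\beta-1$,

$$\mathcal D_\alpha(P|Q)-\mathcal D_\alpha(\mu|Q)=\text{const}-\frac{\mathbf E\,hq^\beta}{\beta(1-\beta)}.$$

By linearity, $y\mapsto\mathbf E\,hq_y^\beta$ is of class $C^k$ for every $h\in L^\rho$. For $h\in L^\infty$, let $\Lambda h\in Y^*$ be the derivative at $0$ of $y\mapsto\theta^{-1}\mathbf E\,hq_y^\theta$. We claim that

$$C^{-1}\|h\|_1\le\|\Lambda h\|_{Y^*}\le C\|h\|_{t'}.\tag{17}$$

If $y_u$ is the velocity of the curve in (A2), then $(\Lambda h)(y_u)=\mathbf E\,hu$. Thus $\{h:\|\Lambda h\|_{Y^*}\le1\}$ is weakly bounded in $L^1$, and hence bounded. This gives the first inequality.

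For the second, fix $y$ and let $v_\tau=(q_{\tau y}^\theta-1)/\tau$ for small $\tau\ne0$. This family is weakly bounded, and hence bounded, in $L^{\rho'}$. For $h\in L^\rho$, the binomial theorem shows that

$$f_h(\tau)=\mathbf E\,h(q_{\tau y}^\theta-1)^k$$

is of class $C^k$. We prove by induction that $\tau^{k-j}v_\tau^k$ is bounded in $L^{\rho'}$ for $j=0,\dots,k$. By the uniform boundedness principle, this is equivalent to $f_h(\tau)=O(|\tau|^j)$ for every $h$, which is clear for $j=0$.

Suppose that it holds for some $j<k$. As $\tau\to0$, the family $\tau^{k-j}v_\tau^k$ tends to zero in probability. Being bounded in $L^{\rho'}$, with $1<\rho'<\infty$, it also tends to zero weakly. So $f_h(\tau)=o(|\tau|^j)$, and Taylor's theorem improves this to $O(|\tau|^{j+1})$.

The case $j=k$ says that $v_\tau$ is bounded in $L^t$. Therefore $|(\Lambda h)(y)|\le C_y\|h\|_{t'}$ for each $y$. The uniform boundedness principle completes the proof of (17).

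Partition $\mathbb X$ into sets $A_1,\dots,A_n$ of measure $1/n$. Every signed sum of their indicators has $L^1$ norm $1$. Applying the type inequality to the $\Lambda1_{A_i}$ and using (17), we obtain $1\le Cn^{1/\pi-1/t'}$ for all $n$. Hence $\pi'\ge t$. Letting $\theta\to0$ gives $\pi'\ge kr'$.

Under the hypothesis of (i), we may take $\pi=\min(N',2)$. Then $\max(N,2)\ge kr'>2$, which proves (i) for finite $k$. Applying this to every finite order excludes $k=\infty$.

*Step 2: if $1/r+1/s=1$, then $Y$ is B-convex.*

For $0\le h\in L^r$ and $0\le g\in L^s$, formula (1) gives

$$\mathcal D_{-1}((1+h)\mu\,|\,Q)-\mathcal D_{-1}(\mu|Q)=\text{const}-\mathbf E\,h\log q,$$

$$\mathcal D_{-1}(Q\,|\,e^{-g}\mu)-\mathcal D_{-1}(Q|\mu)=\text{const}+\mathbf E\,gq.$$

Let $F(y)=(q_y-1,\log q_y)\in L^r\times L^s$. Since $r$ and $s$ are conjugate, the composition of $F$ with *every* continuous linear functional is of class $C^2$. It follows that there are $\delta\in(0,1)$ and $C$ such that, for $\|y\|_Y,\|u\|_Y\le\delta$,

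$$\|F(y+u)-F(y)\|\le C\|u\|_Y,\qquad\|F(y+u)+F(y-u)-2F(y)\|\le C\|u\|_Y^2.\tag{18}$$

Otherwise, along some sequences $y_n,u_n\to0$, the corresponding difference quotients would be weakly bounded but unbounded in norm.

Put $b=\min(r,s)\in(1,2]$. The function $\|z_1\|_r^r+\|z_2\|_s^s$ on $L^r\times L^s$ has a derivative that is Hölder continuous of order $b-1$ on bounded sets. Let $f$ be its composition with $F$. Expanding to first order at $F(y)$ and using (18), we find that

$$f(y+u)+f(y-u)\le2f(y)+2C_1\|u\|_Y^b\qquad(\|y\|_Y,\|u\|_Y\le\delta).\tag{19}$$

We have $f(0)=0$. Because the chart is continuous at $\mu$, there is an $\varepsilon>0$ such that $f(y)<\varepsilon$ implies $\|y\|_Y\le\delta$.

Choose $c\in(0,\delta]$ with $C_1c^b<\varepsilon$. Given $y_1,\dots,y_n$ in the unit ball of $Y$, let $u_i=cn^{-1/b}y_i$. By (19), we can choose signs one at a time so that adding $\pm u_i$ to the partial sum increases $f$ by at most $C_1c^b/n$. At every stage $f<\varepsilon$, so the partial sum stays in the ball of radius $\delta$ and (19) remains available. The final sum gives

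$$\min_\pm\Big\|\sum_{i=1}^n\pm y_i\Big\|_Y\le(\delta/c)\,n^{1/b}=o(n).$$

Thus $Y$ is B-convex, and $Y^*$ has some type $\pi>1$. If $k$ were infinite, Step 1 would give $\pi'\ge jr'$ for every integer $j\ge2$, which is impossible. This proves (ii). ∎

**Remark 5.1.** For $r\le s$ and $k\ge2$, Theorems 5.1(ii) and 5.2(i) identify the least Lebesgue exponent as $kr'$. They also show that a new model space is needed: on $\tilde M_\lambda$, a structure modelled on $L^\lambda$ and satisfying (A1) and (A2) must have $k\le\lambda-1$.

**Remark 5.2.** Theorem 5.2 also applies to $M$, with normalised curves in (A2). A structure on $M$ induces one on $\tilde M\cong M\times(0,\infty)$. This inherits (A2), and it inherits (A1) because $\mathcal D_\alpha(aP|bQ)$ is a smooth function of $a,b>0$ and $\mathcal D_\alpha(P|Q)$ for $P,Q\in M$.

## 6 Finite-dimensional submanifolds

Exponential families are smoothly embedded in Newton's manifolds [15, Example 6.2]. We show that this remains true in the chart $\tilde\phi$. The same argument shows that un-normalised posteriors depend smoothly on bounded log-likelihoods, for every prior in $\tilde M$.

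**Proposition 6.1.** *The following maps into $(\tilde M,\tilde\phi)$ are of class $C^\infty$:*

(i) *$L^\infty\ni u\mapsto e^uP$, for any $P\in\tilde M$;*

(ii) *$B\ni y\mapsto e^{y\cdot\eta}\mu$, where $\eta$ is a random vector in $\mathbb R^d$ and $B\subset\mathbb R^d$ is an open set on which these measures belong to $\tilde M$.*

*Proof.* In both cases the log-density $z$ is affine in the parameter, so $w=\ell^{-1}(z)$ is pointwise smooth. The function $\ell'$ is comparable to $1+\ell^-$, where $\ell^-$ is the negative part, and $|\ell^{(i)}|\le C_i\ell'$ for $i\ge1$. Repeated differentiation of $\ell\circ\ell^{-1}=\mathrm{id}$ therefore gives

$$|(\ell^{-1})^{(i)}(z)|\le C_i(1+z^-)^{-i}\qquad(i\ge1).\tag{20}$$

Take derivatives along a unit direction in the parameter space. Put $W=1+\max_{1\le i\le j}|w^{(i)}|$ and $S_n=\{|w|\ge n\}$. It suffices to show that, for each $j$ and locally uniformly in the parameter,

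$$\mathbf E\,e^{|w|}W^j\le C,\qquad\|W^j1_{S_n}\|\le Ce^{-\sqrt n}\quad(n\ge0).\tag{21}$$

Indeed, Lemma 3.2 with $Z=L^1$ then shows that each $c_n$ is smooth, with $|c_n^{(i)}|\le C\gamma_n\mathbf E[W^j;S_n]$ for $0\le i\le j$. So $a=\zeta_c(w)$ is pointwise smooth, and

$$\|a^{(j)}\|\le\|W\|+C\sum_n\gamma_n\mathbf E[W^j;S_n]\,\|W^j1_{S_n}\|\le C+C\sum_ne^n\mathbf E[W^j;S_n]\le C.$$

Lemma 3.2 with $Z=\tilde G$ then gives the result.

In case (i), (20) shows that $W$ is bounded and $|w-w_P|\le C\|u\|_\infty$. Hence (21) follows from (6).

In case (ii), choose a closed cube in $B$ centred at a given $y_0$, and let $L$ be the maximum of $(y\cdot\eta)^+$ over the cube. Convex functions of $y$ attain their maxima at vertices. So $\mathbf Ee^{rL}<\infty$, and $\mathbf Ee^{|w|}$ is bounded on the cube by (4).

There is a $\delta>0$ such that, for all $y$ near $y_0$, the cube contains both $(1+\delta)y$ and the ball of radius $\delta$ about $y$. With $z=y\cdot\eta$, this gives

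$$(1+\delta)z\le L,\qquad\delta|\eta|\le L+z^-.$$

Let $A=\{L>z^-\}$ and $J=j^2$. By (20), $W^j\le C(1+L^J1_A)$. On $A$ we have $|z|\le L$, so (4) gives $e^{|w|}\le C(1+e^{rz}+L^s)$ there. Consequently

$$\mathbf E\big[e^{(1+\delta)|w|};A\big]\le C.$$

Hölder's inequality now gives the first bound in (21). For the second, let $\theta=(1+\delta)^{-1/2}$. Since $\mu(A\cap S_n)\le Ce^{-(1+\delta)n}$ and $\mu(L>t)\le Ce^{-t}$, (6) gives

$$\|L^J1_{A\cap S_n}\|\le\chi\big(\mu(A\cap S_n)\big)^\theta\int_0^\infty\chi\big(\mu(L>t)\big)^{1-\theta}Jt^{J-1}dt\le Ce^{-\sqrt n}.$$

The same bound holds for $\|1_{S_n}\|$ by (6), and this proves (21). ∎

**Example 6.1.** Let $1,\eta_1,\dots,\eta_d$ be linearly independent. Suppose that the measures $P_y=e^{y\cdot\eta}\mu/\mathbf Ee^{y\cdot\eta}$ belong to $M$ for $y$ in an open set $B$. Proposition 6.1(ii), applied to $(\eta,1)$ on $B\times\mathbb R$, shows that $y\mapsto P_y$ is smooth.

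The smooth map $P\mapsto\log p-\mathbf E\log p\in L^1$ sends $P_y$ to $y\cdot(\eta-\mathbf E\eta)$, which is linear and injective in $y$. The family is therefore a $C^\infty$-embedded submanifold of $M$. If $1/r+1/s<1$, the approximation error $\mathcal D_\alpha(P|P_y)$ is jointly $C^\infty$ in $P\in M$ and $y\in B$.

## 7 Concluding remarks

For a non-atomic reference measure, and subject to (A2), the results determine which orders of differentiability the $\alpha$-divergences can have on $\tilde M_{r,s}$. Every finite order is attainable, and infinite order is attainable exactly when $1/r+1/s<1$. On the boundary $1/r+1/s=1$, the chart $\tilde\phi$ still makes the Fisher metric, the Amari–Chentsov tensor and the divergences with $|\alpha|<1$ infinitely differentiable.

The additional smoothness comes from the tangent spaces. In the chart $\tilde\phi$, every score $U\log p$ has moments of all orders under $P$, although $p$ and $\log p$ need have only a few moments under $\mu$. Some curves that are differentiable in the balanced chart are therefore not differentiable in $\tilde\phi$. In the other direction, Proposition 3.2 shows that the inclusion of $(\tilde M_\lambda,\tilde\phi)$ in Newton's manifold $\tilde M_\nu$ is of class $C^\infty$ whenever $2\le\nu<\lambda$.

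As in [15], the Fisher metric is in general only a weak Riemannian metric, and we have not constructed $\alpha$-covariant derivatives on the whole tangent bundle (compare [7, 16]). We do not know whether (A2) can be omitted from Theorem 5.2. When $s<r$, our results place the least Lebesgue exponent between $kr'$ and $ks'$, but do not determine it.

## References

1. S. Amari and H. Nagaoka, *Methods of Information Geometry*. Amer. Math. Soc., 2000.
2. N. Ay, J. Jost, H. V. Lê and L. Schwachhöfer, Parametrized measure models. *Bernoulli* **24** (2018).
3. C. Bennett and R. Sharpley, *Interpolation of Operators*. Academic Press, 1988.
4. A. Cena and G. Pistone, Exponential statistical manifold. *Ann. Inst. Statist. Math.* **59** (2007).
5. R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*. Longman, 1993.
6. J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*. Cambridge Univ. Press, 1995.
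7. P. Gibilisco and G. Pistone, Connections on non-parametric statistical manifolds by Orlicz space geometry. *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* **1** (1998).
8. D. P. Giesy, On a convexity condition in normed linear spaces. *Trans. Amer. Math. Soc.* **125** (1966), 114–146.
9. G. Loaiza and H. R. Quiceno, A $q$-exponential statistical Banach manifold. *J. Math. Anal. Appl.* **398** (2013), 466–476.
10. S. Mazur, Une remarque sur l'homéomorphie des champs fonctionnels. *Studia Math.* **1** (1929).
11. L. Montrucchio and G. Pistone, A class of non-parametric deformed exponential statistical models. arXiv:1709.01430.
12. E. Odell and T. Schlumprecht, The distortion problem. *Acta Math.* **173** (1994).
13. J. Naudts, *Generalised Thermostatistics*. Springer, 2011.
14. N. J. Newton, An infinite-dimensional statistical manifold modelled on Hilbert space. *J. Funct. Anal.* **263** (2012).
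15. N. J. Newton, Infinite-dimensional statistical manifolds based on a balanced chart. *Bernoulli* **22** (2016), 711–731.
16. N. J. Newton, Manifolds of differentiable densities. *ESAIM Probab. Stat.* **22** (2018), 19–34.
17. N. J. Newton, A class of non-parametric statistical manifolds modelled on Sobolev space. *Inf. Geom.* **2** (2019), 283–312.
18. N. J. Newton, A two-parameter family of non-parametric, deformed exponential manifolds. *Inf. Geom.* **7** (2024).
19. G. Pisier, Sur les espaces de Banach qui ne contiennent pas uniformément de $\ell^1_n$. *C. R. Acad. Sci. Paris Sér. A* **277** (1973).
20. G. Pistone and C. Sempi, An infinite-dimensional geometric structure on the space of all the probability measures equivalent to a given one. *Ann. Statist.* **23** (1995).
21. R. F. Vigelis and C. C. Cavalcante, On $\varphi$-families of probability distributions. *J. Theoret. Probab.* **26** (2013).
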